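\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\title{Left $3$-Engel elements in groups that do not involve $D_{8}\wr C_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $x$ be a left $3$-Engel element, of finite or infinite order, in a group $G$. We prove that either $x$ lies in the Hirsch-Plotkin radical $HP(G)$, or the normal closure of $x$ in $G/HP(G)$ has a subgroup isomorphic to $D_{8}\wr C_{2}$. In particular $x\in HP(G)$ whenever this one group of order $128$ is not a section of $\langle x\rangle^{G}$.
\end{abstract}

\section{Introduction}

An element $x$ of a group $G$ is called a left Engel element if, for every $g\in G$, the sequence
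$$[g,x],\ [g,x,x],\ [g,x,x,x],\ \ldots$$
reaches $1$. It is a left $n$-Engel element if $n$ steps always suffice. The Hirsch-Plotkin radical $HP(G)$, which is the largest locally nilpotent normal subgroup of $G$, consists of left Engel elements. It contains all of them when $G$ is solvable [4] or has the maximal condition [2]. In an arbitrary group it contains the left $2$-Engel elements, but for large $n$ it may miss some left $n$-Engel elements (see the introduction of [11]). The case $n=3$ is undecided.

Abdollahi [1] showed that $x$ is left $3$-Engel exactly when any two conjugates of $x$ generate a nilpotent group of class at most $2$, and that $x^{p}\in HP(G)$ if $x$ is also a $p$-element. Traustason [12] settled the problem for groups of exponent $5$. Tracey and Traustason [11] then proved that a left $3$-Engel element $x$ with $x^{60}=1$ lies in $HP(G)$, provided that none of $8$, $9$ and $25$ is the order of an element of $\langle x\rangle^{G}$. Related results on groups without elements of order $8$, and on groups in which any two involutions have a product of order dividing $4$, appear in [8] and [3]. Jabara and Traustason [6] dealt with all left $3$-Engel elements of odd order, and Hadjievangelou and Traustason [5] extended this to the elements they call strong. One cannot expect $\langle x\rangle^{G}$ to be nilpotent [9].

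The results of [11] and [5] thus handle the prime $2$ in two different ways, by excluding elements of order $8$ and by assuming that $x$ is strong. We show that it is enough to exclude a single finite $2$-group. We begin with the two theorems that we rely on.

{\bf Definition} ([12], [5]). A subset $X$ of a group is a {\it sandwich set} if $\langle a,b^{g}\rangle$ has class at most $2$ whenever $a,b\in X$ and $g\in\langle X\rangle$. A left $3$-Engel element is {\it strong} if any three of its conjugates generate a nilpotent group of class at most $3$.

\begin{theo}[Traustason {[12]}]
A group generated by a sandwich set of at most three elements is nilpotent of class at most $5$.
\end{theo}

\begin{theo}[Hadjievangelou and Traustason {[5, Theorem 1.2]}]
Every strong left $3$-Engel element of a group $G$ lies in $HP(G)$.
\end{theo}

{\bf Reduction to involutions}. For elements of finite order, a reduction to prime order is given in [11]. The two theorems above let us treat elements of infinite order as well.

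\begin{lemm}
If $x$ is a left $3$-Engel element of $G$, then $x^{2}\in HP(G)$.
\end{lemm}

{\bf Proof}\ \ Let $y,z$ be conjugates of $x$ and let $K=\langle x,y,z\rangle$. By Theorem 1.2 it is enough to show that $\langle x^{2},y^{2},z^{2}\rangle$ has class at most $3$. Write $\gamma_{i}$ for $\gamma_{i}(K)$, so that $\gamma_{6}=1$ by Theorem 1.1. Let $a,b,c,d$ range over $x,y,z$.

The relations $[b,a,a]=[b^{c},a,a]=1$ give $[b,a,a]=[b,c,a,a]=0$ in the associated Lie ring of $K$. Products of weight $4$ in only two of the generators vanish. Those in which $a$ occurs twice and $b,c$ occur once are spanned by the left normed products starting with $b$, and are therefore multiples of $[b,a,c,a]$. Moreover
$$0=[b,[c,a,a]]=[b,c,a,a]-2[b,a,c,a]+[b,a,a,c]=-2[b,a,c,a].$$
So $\gamma_{4}/\gamma_{5}$ has exponent dividing $2$. The same then holds for the central subgroup $\gamma_{5}=[\gamma_{4},K]$, and $\gamma_{4}$ has exponent dividing $4$.

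Now $[a^{2},b^{2},c^{2}]=[a,b,c]^{8}g$ for some $g\in\gamma_{4}$. Since $\gamma_{3}$ is abelian,
$$[a^{2},b^{2},c^{2},d^{2}]=[a,b,c,d^{2}]^{8}[g,d]^{2}=1,$$
as required. $\Box$

The next lemma carries information back from $G/HP(G)$ to $G$.

\begin{lemm}
Let $R=HP(G)$, and let $E$ be the set of all $g\in G$ for which $\langle g\rangle R$ is locally nilpotent.

(1) Every left $3$-Engel element of $G$ lies in $E$.\\
(2) If $g_{1},\ldots,g_{k}\in E$ generate a nilpotent group modulo $R$, then $\langle g_{1},\ldots,g_{k}\rangle R$ is locally nilpotent.\\
(3) If $g\in E$ and $gR\in HP(G/R)$, then $g\in R$.
\end{lemm}

{\bf Proof}\ \ (1) Let $x$ be left $3$-Engel and let $F$ be a finitely generated subgroup of $\langle x\rangle R$ containing $x$. By Lemma 1.3, $F\cap R$ has index at most $2$ in $F$. It is therefore finitely generated and nilpotent, and $F$ is solvable. By [4] we have $x\in HP(F)$. Hence $F=\langle x\rangle(F\cap R)=HP(F)$ is nilpotent.

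(2) Each $\langle g_{i}\rangle R$ is a locally nilpotent subnormal subgroup of $\langle g_{1},\ldots,g_{k}\rangle R$, and so lies in the Hirsch-Plotkin radical of that group [10, Section 12.1].

(3) Applying (2) to finite sets of conjugates of $g$, we see that the normal subgroup $\langle g\rangle^{G}R$ is locally nilpotent. $\Box$

{\bf Remark}. By these two lemmas, the problem for arbitrary left $3$-Engel elements is equivalent to the problem for left $3$-Engel involutions.

{\bf The excluded group}. Throughout the paper $D_{8}$ is the dihedral group of order $8$ and
$$W=D_{8}\wr C_{2}.$$
This group has order $2^{7}$ and class $4$, and is a Sylow $2$-subgroup of $S_{8}$. By a {\it commutator in conjugates of $x$} we mean an element of the smallest set that contains the conjugates of $x$ and is closed under taking commutators. We can now state our main theorem.

\begin{theo}
Let $G$ be a group and let $x$ be a left $3$-Engel element of $G$ that does not lie in $HP(G)$. Then some three commutators in conjugates of $x$ generate a nilpotent subgroup $K$ whose image in $G/HP(G)$ is isomorphic to $W$. If $x$ has finite order, $K$ can be chosen finite.
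\end{theo}

\begin{coro}
A left $3$-Engel element $x$ of $G$ lies in $HP(G)$ in each of the following cases.

(1) No nilpotent subgroup of $\langle x\rangle^{G}$ has $W$ as a quotient. This holds, for instance, if $\langle x\rangle^{G}$ satisfies any law that fails in $W$.\\
(2) The order of $x$ is finite, and no finite $2$-subgroup of $\langle x\rangle^{G}$ has $W$ as a quotient.\\
(3) The order of $x$ is finite, and each finite $2$-subgroup of $\langle x\rangle^{G}$ has exponent dividing $4$, or is metabelian, or is $3$-Engel, or has no elementary abelian section of order $16$. The alternative may vary with the subgroup.
\end{coro}

\begin{coro}
If $x\neq 1$ is a left $3$-Engel element of $G$ and $\langle x\rangle^{G}$ has no subgroup isomorphic to $W$, then $\langle x\rangle^{G}\cap HP(G)\neq 1$.
\end{coro}

{\bf Remarks}. (1) The main theorem of [11] is contained in the exponent $4$ case of Corollary 1.6(3), a case that also follows by combining [11] with [6]. Corollary 1.6 as a whole puts no bound on the orders of $2$-elements.

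(2) If $x$ is strong, then any three commutators in conjugates of $x$ generate a group of class at most $3$ [5, Section 2]. So Theorem 1.5 also generalises the results of [5] and [6] on left $3$-Engel elements. It does not reprove them, since Theorem 1.2 is used in its proof. An example in Section 4.2 shows that Corollary 1.6 applies to elements that satisfy neither of the earlier hypotheses.

(3) We do not decide whether every left $3$-Engel element lies in the Hirsch-Plotkin radical. As $W$ has exponent $8$, the case of arbitrary groups of exponent $8$ is also left open.

In Section 2 we show that, in the absence of $W$, a normal sandwich set of involutions can be closed under commutators, and we study triples in the resulting set. Section 3 contains the main argument, which finds a non-trivial strong left $3$-Engel element in such a set. Theorem 1.5 and its corollaries are proved in Section 4.

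{\bf Remark}. We write $a^{g}=g^{-1}ag$ and $[a,b]=a^{-1}a^{b}$, and commutators are left normed. The identities $[ab,c]=[a,c]^{b}[b,c]$ and $[a,bc]=[a,c][a,b]^{c}$ are used without comment.

\section{Sandwich sets of involutions}

Let $a^{2}=b^{2}=1$. Then $\langle a,b\rangle$ has class at most $2$ if and only if $(ab)^{4}=1$. In that case $a$ commutes with $a^{b}$, and the element
$$[a,b]=[b,a]=(ab)^{2}=aa^{b}$$
has square $1$ and commutes with $a$ and $b$. We call a set {\it involutory} if all its elements have square $1$.

The group $W$ enters through the following observation, which is essentially contained in [11, Section 3 and Lemma 4.2].

\begin{lemm}
Suppose that $a^{2}=b^{2}=z^{2}=[a,b]=1$ and $(az)^{4}=(bz)^{4}=(ab^{z})^{4}=1$. If $\langle a,b,z\rangle$ is not isomorphic to $W$, then
$$(zab)^{4}=1\quad\mbox{and}\quad [[z,a],[z,b]]=1.$$
\end{lemm}

{\bf Proof}\ \ The group $\langle a,b^{z}\rangle$ is a quotient of $D_{8}$, and it commutes elementwise with its conjugate $\langle a^{z},b\rangle$ under $z$. This gives an epimorphism from $W$ onto $\langle a,b,z\rangle$. The centre of $W$ has order $2$, and its generator is mapped to $(b^{z}a)^{2}(a^{z}b)^{2}$. The kernel is non-trivial and so contains the centre. As $(zab)^{2}=(b^{z}a)(a^{z}b)$, we get $(zab)^{4}=1$. Finally, $[[z,a],[z,b]]=(z^{a}z^{b})^{2}$ is the conjugate of $(zab)^{4}$ by $a$. $\Box$

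As in [6] and [5], we want to enlarge a sandwich set by adding commutators.

\begin{lemm}
Let $Y$ be a normal involutory sandwich set in a group, and let $Y^{+}=Y\cup\{[a,b]:a,b\in Y\}$. If no three elements of $Y^{+}$ generate a group isomorphic to $W$, then $Y^{+}$ is also a normal involutory sandwich set.
\end{lemm}

{\bf Proof}\ \ Clearly $Y^{+}$ is normal and involutory. Let $a,b\in Y$ and $u=[a,b]=aa^{b}$. For $z\in Y$, Lemma 2.1 applied to $a,a^{b},z$ gives $(zu)^{4}=1$. Now let $c,d\in Y$ and $v=[c,d]=cc^{d}$. We have just seen that $(cu)^{4}=(c^{d}u)^{4}=1$, and $(cc^{du})^{4}=1$ because $c^{du}\in Y$. So Lemma 2.1 applies to $c,c^{d},u$ and gives $(uv)^{4}=1$. $\Box$

{\bf Definition}. A normal involutory subset $D$ of a group $G$ is {\it admissible} if it is closed under taking commutators and
\begin{equation}
[[z,a],[z,b]]=1\quad\mbox{for all }a,b,z\in D\mbox{ with }[a,b]=1.
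\end{equation}

Until the end of Section 3, $D$ is an admissible subset of $G$. It is a sandwich set, since $(ab)^{4}=[a,b]^{2}=1$ for $a,b\in D$. In particular $[a,b]=[b,a]$ on $D$. For $x,y,z\in D$ we put
$$t(x;y,z)=[[x,y],[x,z]]=[x^{y},x^{z}].$$
This element lies in $D$ and is symmetric in $y$ and $z$.

\begin{lemm}
Let $x,y,z\in D$ and $K=\langle x,y,z\rangle$. Write $t_{x}=t(x;y,z)$, $t_{y}=t(y;z,x)$ and $t_{z}=t(z;x,y)$.

(a) If $[y,z]=1$, then $[x,y,z]=[x,z,y]$, and this element is central in $K$.\\
(b) We have $t_{x}=[x,y,z,x]$, and this element is central in $K$.\\
(c) The group $K/\langle t_{x},t_{y},t_{z}\rangle$ has class at most $3$, and
$$[x,y,z]=t_{x}t_{y}t_{z}\,[y,z,x]\,[x,z,y].$$
(d) If $t_{x}=1$ and $[x,y,z]=[x,z,y]$, then $x$ commutes with $[y,z]$.
\end{lemm}

{\bf Proof}\ \ We use the expansions
\begin{equation}
x^{yz}=x[x,z][x,y][x,y,z],\qquad x^{zy}=x[x,y][x,z][x,z,y].
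\end{equation}

(a) Here $x^{yz}=x^{zy}$, and $[x,y]$ commutes with $[x,z]$ by (1). So (2) gives $[x,y,z]=[x,z,y]$. The left side commutes with $z$ and the right side with $y$. Since $[x,y]=y^{x}y$ and $y$ commutes with $y^{x}$ and $z$, we have $[x,y,z]=[y^{x},z]$. Likewise $[x,z,y]=[y,z^{x}]$. Conjugation by $x$ interchanges these two equal elements, and hence fixes them.

(b) Apply (a) to $z$ and the commuting pair $x,[x,y]$. This shows that $t_{x}=[z,x,[x,y]]$ equals $[z,[x,y],x]=[x,y,z,x]$ and commutes with $x$ and $z$. By symmetry it commutes with $y$.

(c) By (b), the commutators of $[x,y,z]$ with $x,y,z$ are $t_{x},t_{y},1$ respectively, and similarly for the other orderings of $x,y,z$. Commutators of weight $3$ with a repeated generator are trivial. This proves the first claim. It follows that $K$ has class at most $4$, so $\gamma_{3}(K)$ is abelian. Let $e=[y,z,x]$. As $yz=[y,z]zy$, we have
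$$x^{yz}=(xe)^{zy}=x^{zy}e\,t_{y}t_{z}.$$
Substituting (2) gives $[x,y,z]=t_{x}[x,z,y]e\,t_{y}t_{z}$, which is the second claim.

(d) By (2) we have $x^{yz}=x^{zy}$. $\Box$

\section{Centralisers in admissible sets}

Our goal in this section is to find a non-trivial strong left $3$-Engel element in $D$. For $v\in D$ define
$$C(v)=\{c\in D:[c,v]=1\},\qquad M(v)=\{[a,v]:a\in D\}.$$
Then $M(v)\subseteq C(v)$, the set $C(v)$ is closed under taking commutators, and both sets are invariant under conjugation by $C_{G}(v)$. By Lemma 2.3(a),
\begin{equation}
[a,v,c]=[a,c,v]\quad\mbox{for all }a\in D\mbox{ and }c\in C(v).
\end{equation}
Two consequences of (3) will be used repeatedly. First, $[n,c]\in M(v)$ whenever $n\in M(v)$ and $c\in C(v)$. Second, an element $c\in C(v)$ centralises $M(v)$ if and only if $v$ centralises $M(c)$.

{\bf Definition}. An element $v\in D$ is {\it flat} if the elements of $M(v)$ commute with each other, that is, if $t(v;a,b)=1$ for all $a,b\in D$.

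{\bf Remark}. Conjugates of a flat element are flat. By Lemma 2.3(c), a flat element is therefore a strong left $3$-Engel element of $G$.

\subsection{The action of $C(v)$ on $M(v)$}

\begin{lemm}
Let $v\in D$, $x,y\in C(v)$ and $n\in M(v)$. Then $t(x;n,y)=1$.
\end{lemm}

{\bf Proof}\ \ Write $n=[a,v]$ with $a\in D$, and put $p=[x,a]$ and $u=[x,y]$. Both $p$ and $xp=x^{a}$ lie in $D$, and
$$[v,xp]=[v,p],\qquad [y,xp]=[y,p]u^{p}.$$
We apply (1) to the commuting pair $v,y$, first with $z=p$ and then with $z=xp$. This shows that $[v,p]$ commutes with $[y,p]$ and with $[y,p]u^{p}$, hence with $u^{p}$. As $[v,p]$ also commutes with $p$, it commutes with $u$. Since $u\in C(v)$, it follows from (3) that
$$[t(x;a,y),v]=[p,u,v]=[p,v,u]=1.$$
Lemma 2.3(b) and three applications of (3) now give
$$t(x;n,y)=[a,v,x,y,x]=[a,x,y,x,v]=[t(x;a,y),v]=1.\ \ \Box$$

\begin{lemm}
Let $v\in D$, $x,y,z\in C(v)$ and $n\in M(v)$. Suppose that
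$$t(n;x,y)=t(n;x,z)=t(n;[x,y],[x,z])=1.$$
Then $n$ commutes with $t(x;y,z)$.
\end{lemm}

{\bf Proof}\ \ Put $p=[x,y]$, $q=[x,z]$, $r=[y,z]$ and $m=[n,x]$. Then $p,q,r\in C(v)$ and $m\in M(v)$. In the notation of Lemma 2.3 we have $t_{x}=[p,q]$, $t_{y}=[r,p]$ and $t_{z}=[r,q]$.

By Lemma 3.1, $m$ commutes with $[x,c]$ for every $c\in C(v)$. So it commutes with $p$, $q$ and $[x,r]=[y,z,x]$, and hence with $t_{x}$. Lemmas 2.3(b) and 3.1 also give
\begin{eqnarray*}
{}[m,r,x]&=&t(x;n,r)\ =\ 1,\\
{}[m,r,y]&=&t(y;z,m)\ =\ 1,\\
{}[m,r,z]&=&t(z;y,m)\ =\ 1.
\end{eqnarray*}
Thus $[m,r]$ commutes with $p$ and $q$. As $m$ commutes with $p$, Lemma 2.3(a) gives $[t_{y},m]=[r,p,m]=[r,m,p]=1$. In the same way $[t_{z},m]=1$. So $m$ commutes with $t_{x}t_{y}t_{z}[y,z,x]$, and Lemma 2.3(c) yields
\begin{equation}
[x,y,z,m]=[x,z,y,m].
\end{equation}

Next consider the triple $x,y,n$. We have $t(n;x,y)=1$ by assumption, and $t(x;n,y)=t(y;n,x)=1$ by Lemma 3.1. Lemma 2.3(c) therefore gives
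$$[n,p]=[n,y,x][m,y].$$
Since $[n,y]\in M(v)$, the first factor commutes with $q$ by Lemma 3.1. Using Lemma 2.3(a) for the commuting pair $m,q$, we obtain
$$[n,p,q]=[y,m,q]=[y,q,m]=[x,z,y,m].$$
Interchanging $y$ and $z$ gives $[n,q,p]=[x,y,z,m]$. So $[n,p,q]=[n,q,p]$ by (4). As $t(n;p,q)=1$, Lemma 2.3(d) shows that $n$ commutes with $[p,q]=t(x;y,z)$. $\Box$

\subsection{The existence of flat elements}

The next lemma is our source of flat elements. It is modelled on the standard calculation showing that the product of two sandwich elements of a Lie algebra is again a sandwich element (see [7] for these elements).

\begin{lemm}
Let $u,c,d\in D$ and $w=t(u;c,d)$. If $w$ centralises $M(u)$, then $w$ is flat.
\end{lemm}

{\bf Proof}\ \ Let $Z$ be the centraliser of $M(w)$ in $G$. It is normalised by $C_{G}(w)$. By Lemma 2.3(b) we have $u,c,d\in C(w)$, and by (3) and the hypothesis we have $u\in Z$. Hence $p=u^{c}$ and $q=u^{d}$ lie in $Z\cap C(w)$. Note that $w=[p,q]$.

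Let $a,b\in D$, and put $v=[b,w]$ and $n=[a,v]$. Since $v\in M(w)$, it commutes with every element of $Z$, and in particular with $p$ and $q$. By (3) we have $[a,p,w]=[a,w,p]=1$. So $[a,p]$ normalises $Z$, which implies that $[a,p,q]\in Z$. Using (3) twice, we get
$$[n,p,q]=[a,v,p,q]=[a,p,q,v]=1.$$
By symmetry $[n,q,p]=1$. Also $t(n;p,q)=[n,p,q,n]=1$, so $n$ commutes with $w$ by Lemma 2.3(d). Therefore
$$t(w;a,b)=[a,w,v]=[a,v,w]=[n,w]=1.\ \ \Box$$

\begin{prop}
If $D$ has a non-trivial element, then it has a non-trivial flat element.
\end{prop}

{\bf Proof}\ \ Suppose that $1$ is the only flat element of $D$. We reach a contradiction in three steps.

\underline{Step 1}. {\it If $v\in D$, $x\in M(v)$ and $y,z\in C(v)$, then $t(x;y,z)=1$.}

Let $n\in M(v)$. Then $n\in C(v)$, while $x$ and $[x,y]$ lie in $M(v)$. So the three conditions of Lemma 3.2 hold by Lemma 3.1. Hence $t(x;y,z)$ centralises $M(v)$. Writing $x=[a,v]$, we see from (3) that
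$$t(x;y,z)=[[a,y,v],[a,z,v]]=t(v;[a,y],[a,z]).$$
By Lemma 3.3 this element is flat, and so it is trivial.

\underline{Step 2}. {\it If $v\in D$ and $x,y,z\in C(v)$, then $t(x;y,z)$ centralises $M(v)$.}

This follows from Lemma 3.2, whose conditions hold for every $n\in M(v)$ by Step 1.

\underline{Step 3}. {\it The contradiction.}

The non-trivial elements of $D$ are not flat, so we can choose $x,y,z\in D$ with $u=t(x;y,z)\neq 1$. By Lemma 2.3(b), $x,y,z\in C(u)$. As $u$ is not flat, there are $m,m'\in M(u)$ with $[m,m']\neq 1$.

Let $H=\langle C(u)\rangle$ and let $N$ be the centraliser of $M(u)$ in $H$. Then $N$ is a normal subgroup and $C(u)$ is a normal subset of $H$. By Step 2 and Lemma 2.3(c), any three elements of $C(u)$ generate a group of class at most $3$ modulo $N$. So $H/N$ is generated by strong left $3$-Engel elements, and is locally nilpotent by Theorem 1.2. Let $s$ be the class of the image of $\langle x,y,z,m,m'\rangle$ in $H/N$.

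Consider all pairs
$$e=[m,k_{1},\ldots,k_{i}],\qquad f=[m',l_{1},\ldots,l_{j}],$$
where $i,j\geq 0$ and $k_{1},\ldots,k_{i},l_{1},\ldots,l_{j}\in\{x,y,z\}$. Both $e$ and $f$ lie in $M(u)$. If $i\geq s$ or $j\geq s$, then one of them lies in $N$, and so they commute. They do not commute when $i=j=0$. We may therefore choose such a pair with $w=[e,f]\neq 1$ and $i+j$ as large as possible.

Let $k\in\{x,y,z\}$. By maximality $[e,k]$ commutes with $f$ and with $[f,k]$, and $[f,k]$ commutes with $e$. Since $D$ is a sandwich set, $[e,k]$ also commutes with $e$, and $[f,k]$ with $f$. Hence
$$w^{k}=[e[e,k],f[f,k]]=[e,f]=w.$$
Thus $x,y,z\in C(w)$. By Step 2, $u=t(x;y,z)$ centralises $M(w)$, and so $w$ centralises $M(u)$ by (3). Since $e,f\in M(u)$, we have $w=t(u;c,d)$ for some $c,d\in D$. Lemma 3.3 now shows that $w$ is flat, although $w\neq 1$. $\Box$

\section{Proof of the main theorem}

We now combine Proposition 3.4 with the reductions from the introduction.

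\subsection{Proof of Theorem 1.5}

Let $R=HP(G)$, let $E$ be as in Lemma 1.4, and use bars for images in $G/R$. Suppose that $x\notin R$ is left $3$-Engel and that there is no subgroup $K$ as in the theorem. Let $X_{0}$ be the conjugacy class of $x$, and define normal subsets of $G$ by
$$X_{k+1}=X_{k}\cup\{[a,b]:a,b\in X_{k}\}.$$
We prove the following two statements by induction on $k$.

($A_{k}$) We have $X_{k}\subseteq E$. If $x$ has finite order, so does every element of $X_{k}$.

($B_{k}$) The set $\overline{X}_{k}$ is an involutory sandwich set.

Observe that ($A_{k}$) implies that no three elements of $\overline{X}_{k}$ generate a group isomorphic to $W$. Otherwise, by Lemma 1.4(2), three preimages in $X_{k}$ would generate a nilpotent subgroup $K$ with $\overline{K}\cong W$. If $x$ has finite order, then so do these generators, and $K$ would be finite.

The statement ($A_{0}$) follows from Lemma 1.4(1), and ($B_{0}$) from Lemma 1.3. Assume ($A_{k}$) and ($B_{k}$), and let $a,b\in X_{k}$. As $\langle\bar a,\bar b\rangle$ is nilpotent, $\langle a,b\rangle R$ is locally nilpotent by Lemma 1.4(2). So $[a,b]\in E$. If $a$ and $b$ have finite order, then the nilpotent group $\langle a,b\rangle$ is finite. This proves ($A_{k+1}$). The observation above and Lemma 2.2 then give ($B_{k+1}$).

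The union $D$ of the sets $\overline{X}_{k}$ is a normal involutory sandwich set in $\overline{G}$ that is closed under taking commutators. No three of its elements generate a group isomorphic to $W$, so it is admissible by Lemma 2.1. As $\bar x\neq 1$, Proposition 3.4 provides an element $d$ of some $X_{k}$ such that $\bar d$ is flat and non-trivial. Then $\bar d$ is a strong left 3-Engel element of $\overline{G}$, and $\bar d\in HP(\overline{G})$ by Theorem 1.2. Since $d\in E$, Lemma 1.4(3) gives $d\in R$. This contradicts $\bar d\neq 1$. $\Box$

\subsection{The corollaries and an example}

{\bf Proof of Corollary 1.6}\ \ Part (1) is immediate from Theorem 1.5. So is part (2), because a finite nilpotent group that maps onto $W$ has a Sylow $2$-subgroup that does so.

For part (3), each of the four properties passes to quotients, so it suffices to check that $W$ has none of them. The derived subgroup of $W$ projects onto $D_{8}$, so $W$ is not metabelian. Also $W\cong C_{2}\wr C_{2}\wr C_{2}$ contains $C_{2}\wr C_{4}$. This subgroup has elements of order $8$, and its base group is elementary abelian of order $16$. If $b$ generates one coordinate subgroup of the base group and $g$ generates $C_{4}$, then $[b,g,g,g]=bb^{g}b^{g^{2}}b^{g^{3}}\neq 1$. $\Box$

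{\bf Proof of Corollary 1.7}\ \ If the intersection were trivial, then $x\notin HP(G)$ and $\langle x\rangle^{G}$ would embed in $G/HP(G)$. The subgroup $K$ of Theorem 1.5 would then be isomorphic to $W$. $\Box$

{\bf Remark}. We finish with an example that compares our hypotheses with those of [11] and [5]. It is finite, so its only purpose is this comparison.

Let $F=\langle x,y,z\rangle$ be the largest group generated by a sandwich set of three involutions, and define $t_{x},t_{y},t_{z}$ as in Lemma 2.3. By the presentation in [11, Section 2], $\gamma_{3}(F)/\gamma_{5}(F)$ is elementary abelian, and $t_{x},t_{y},t_{z}$ give a basis of $\gamma_{4}(F)/\gamma_{5}(F)$. Let
$$P=F/\langle t_{x}t_{y},\,t_{y}t_{z},\,\gamma_{5}(F)\rangle,$$
and let $t\neq 1$ be the common image of $t_{x},t_{y},t_{z}$. Let $G=P\rtimes C_{3}$, where $C_{3}$ permutes $x,y,z$ cyclically. Then $x$ is a left $3$-Engel involution of $G$, and $\langle x\rangle^{G}=P$.

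As $P$ has class $4$, the element $x$ is not strong. Modulo $\gamma_{3}(P)$ we have $(xyz)^{2}=[x,y][x,z][y,z]$. Since $\gamma_{3}(P)$ has exponent $2$ and centralises $\gamma_{2}(P)$, it follows that $(xyz)^{4}=t^{3}=t$. So $\langle x\rangle^{G}$ has elements of order $8$.

On the other hand, the commutator $[a,b,c,d]$ is multilinear on $P/\gamma_{2}(P)$. For $a,b,c,d\in\{x,y,z\}$ it equals $t$ if $a,b,c$ are distinct and $d\in\{a,b\}$, and is trivial otherwise. For $g\in x^{i}y^{j}z^{k}\gamma_{2}(P)$ this gives
$$[x,g,g,g]=t^{jk(i+j)+jk(i+k)}=t^{jk(j+k)}=1.$$
By symmetry and linearity $P$ is a $3$-Engel group. Hence $x$ satisfies all three conditions of Corollary 1.6.

\end{document}
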